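\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cmd}{cmd}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\bP}{\mathbf{P}}
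\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ot}{\otimes^{\mathbf{L}}}
\newcommand{\wh}{\widehat}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}

\begin{document}
\title{Ideal-adic completion of $\bP$-quasi-excellent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ideal-adic completion, lifting problem, formal fiber, quasi-excellent ring, Cohen--Macaulay ring}

\begin{abstract}
By a theorem of Gabber, an $I$-adically complete Noetherian ring $A$ is quasi-excellent if $A/I$ is. We determine which combinations of the conditions $(R_k)$, $(S_k)$, Cohen--Macaulay, Gorenstein and complete intersection can replace regularity in this theorem. As a corollary, $A$ is a quotient of a Cohen--Macaulay ring if $A/I$ is. We also show that the openness of loci cannot be omitted from the hypothesis, and that the local lifting problem has a negative answer for $(R_k)$.
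\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and unital. We call a property $\bP$ of Noetherian local rings \textit{standard} if it is the conjunction of finitely many of the conditions
\[
(R_k)\ \ (0\le k\le\infty),\qquad (S_k)\ \ (1\le k\le\infty),\qquad \text{Gorenstein},\qquad \text{complete intersection}.
\]
Here $(R_\infty)$ means regular and $(S_\infty)$ means Cohen--Macaulay. A Noetherian ring is a \textit{$\bP$-ring} if its local rings have geometrically $\bP$ formal fibers. It is \textit{$\bP$-quasi-excellent} if, in addition, every algebra of finite type over it has open $\bP$-locus. Our purpose is to prove the following theorem (see Theorem~\ref{lifting} and Example~\ref{global}).

\begin{maintheorem}\label{MT1}
For a standard property $\bP$, the following are equivalent.
\begin{enumerate}
\item If a Noetherian ring $A$ is $I$-adically complete and $A/I$ is $\bP$-quasi-excellent, then $A$ is $\bP$-quasi-excellent.
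\item Every ideal-adic completion of a $\bP$-quasi-excellent ring is $\bP$-quasi-excellent.
\item Either $\bP$ involves none of the conditions $(R_k)$, or $\bP$ implies normality.
\end{enumerate}
\end{maintheorem}

For $\bP=$ regular, assertion (1) is the theorem of Nishimura--Nishimura \cite{NN} and Gabber, written out by Kurano and Shimomoto \cite{KS}. The lifting problem goes back to Grothendieck \cite[(7.4.8)]{EGA}, and its formulation (1) is due to Imbesi; see \cite[\S 1]{Mu}. Besides the regular case, (1) was known to hold for normality \cite{NN} and to fail for reducedness \cite[Example 5.3]{Ni}. We use the regular and the normal case in our proof. For $(S_k)$ and for the Cohen--Macaulay, Gorenstein and complete intersection properties, Lyu \cite[Theorem 1.8]{Ly2} proved (1) when $A$ is \textit{semi-local}. Ikeda \cite{Ik} proved the Cohen--Macaulay case assuming that $A$ itself has Cohen--Macaulay formal fibers. Main Theorem~\ref{MT1} removes both restrictions. It also settles the following question, which was left open in \cite{Ly2} beyond the semi-local case (see Appendix~\ref{app}).

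\begin{maintheorem}\label{MT2}
Let $A$ be an $I$-adically complete Noetherian ring. If $A/I$ is a quotient of a Cohen--Macaulay ring, then so is $A$.
\end{maintheorem}

One may ask whether the condition on formal fibers lifts by itself. For $(S_1)$ it does, because openness is then automatic. The next theorem shows that it does not for any standard property that implies $(S_2)$, and that for $(R_k)$ it fails even for local rings (see Examples~\ref{local} and~\ref{chain}).

\begin{maintheorem}\label{MT3}
In each characteristic $p>0$, there exist the following rings.
\begin{enumerate}
\item For each $k<\infty$, an $(R_k)$-quasi-excellent local domain $R$ such that $R[[x]]$ has a formal fiber which is not geometrically $(R_0)$.
\item An $x$-adically complete Noetherian domain $B$ such that $B/xB$ is a $G$-ring, while $B$ is not an $(S_2)$-ring.
\end{enumerate}
\end{maintheorem}

We do not treat non-standard properties such as $F$-rationality, and we give no examples in characteristic zero.

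The paper is arranged as follows. Notation is collected in \S\ref{notation}.

In \S\ref{gluing}, we prove that a compatible family of ideals in the completed local rings of $A$ comes from $A$, provided that it is generically constant to every finite order. This takes the place of Rotthaus' Hilfssatz in \cite{KS}, and needs no Nagata hypothesis. Descending the ideal of the bad locus is the method of Rotthaus \cite{Ro} and Nishimura \cite{Ni} in the semi-local case.

In \S\ref{dualizing} and \S\ref{cotangent}, we construct such families from dualizing complexes and from cotangent complexes. The idea of using functorial non-reduced ideals, and of applying \cite{BI} to complete intersections, is due to Lyu \cite{Ly2}. The new point is generic constancy.

We prove the lifting theorem in \S\ref{mainproof} and construct the examples in \S\ref{examples}. Appendix~\ref{app} contains the proof of Main Theorem~\ref{MT2} and a table of results.

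\section{Notation and conventions}\label{notation}

We write $\wh{A}$ for the completion of a local ring $A$, and $Q(A)$ for the fraction field of a domain $A$. The letter $\fm$ may denote any prime ideal. A statement holds \textit{for general $\fm\in V(\fp)$} if it holds on a non-empty open subset of $V(\fp)$. A Noetherian ring $A$ is \textit{normally flat} along an ideal $\fn$ if every $\fn^i/\fn^{i+1}$ is projective over $A/\fn$. A ring is $\bP$ if all its local rings are. We use the following facts on a standard property $\bP$.
\begin{itemize}
\item[(F1)] $\bP$ descends along faithfully flat maps, and ascends along flat maps with $\bP$ fibers. Being a $\bP$-ring can be checked at maximal ideals, and passes to algebras essentially of finite type \cite[\S\S 7.3, 7.4]{EGA}.
\item[(F2)] All algebras of finite type over $A$ have open $\bP$-locus if and only if every domain finite over $A$ is $\bP$ on a non-empty open set.
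\end{itemize}
As for regularity, (F2) follows from (F1), generic smoothness after a finite inseparable extension, and the Nagata criterion. The latter says that the $\bP$-locus of a ring is open if each of its integral quotients is $\bP$ on a non-empty open set; see \cite[\S 24]{Ma}, \cite{GM}, \cite{Ta}. By (F2), a ring is quasi-excellent for a conjunction of properties exactly when it is so for each of them.

Let $T$ be a Noetherian local ring with residue field $\kappa$, and put $\cmd T=\dim T-\depth T$. Except in \S\ref{cotangent}, complexes are graded cohomologically. We denote by $D^b_f(T)$ the derived category of complexes with finitely generated total cohomology. For $X\ne0$ in $D^b_f(T)$, let $\inf X$ and $\sup X$ be the extreme degrees of $H^*(X)$. Put $\amp X=\sup X-\inf X$ and $\depth X=\inf\RHom(\kappa,X)$. For $X,Y\in D^b_f(T)$ and $\fQ\in\Spec T$, we have (see \cite{CFH})
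\begin{equation}\label{depth}
\depth\RHom(X,Y)=\depth Y-\sup X,\qquad \depth Y\le\depth Y_\fQ+\dim T/\fQ .
\end{equation}
A complex $\omega\in D^b_f(T)$ is dualizing if and only if $\RHom(\kappa,\omega)$ is a shift of $\kappa$ \cite[V.3.4]{Ha}. It is \textit{normalized} if the shift is zero. In that case $\inf\omega=-\dim T$, $\sup\omega=-\depth T$ and $\dim H^j(\omega)\le-j$.

\section{Gluing ideals of completed local rings}\label{gluing}

Let $A$ be a Noetherian ring with an ideal $I$. Take $\fm\in V(I)$ and a prime $\fP\supset I$ of $\wh{A_\fm}$, and put $\fp=\fP\cap A$. Let $A\langle\fP\rangle$ be the completion of $(\wh{A_\fm})_\fP$. There are flat maps
\begin{equation}\label{roof}
\wh{A_\fp}\longrightarrow A\langle\fP\rangle\longleftarrow\wh{A_\fm}.
\end{equation}
The first is local. Its closed fiber is the completion of an excellent local ring of a formal fiber of $(A/I)_\fm$. Hence this closed fiber is geometrically $\bP$ if $A/I$ is a $\bP$-ring. This section is devoted to the following theorem.

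\begin{theorem}\label{glue}
Assume that $A$ is $I$-adically complete. Let ideals $\fc_\fp\subset\wh{A_\fp}$ be given for all $\fp\in V(I)$, with the following properties.
\begin{itemize}
\item[(G1)] $\fc_\fp A\langle\fP\rangle=\fc_\fm A\langle\fP\rangle$ in each diagram \eqref{roof}.
\item[(G2)] Let $\fp\in V(I)$, $N\ge1$ and $a\in A$. If $a\in\fc_\fp+\fp^N\wh{A_\fp}$, then $a\in\fc_\fm+\fp^N\wh{A_\fm}$ for general $\fm\in V(\fp)$.
\end{itemize}
Then there is an ideal $\fc\subset A$ such that $\fc\wh{A_\fp}=\fc_\fp$ for all $\fp\in V(I)$.
\end{theorem}

We begin with the analogue for ordinary local rings.

\begin{lemma}\label{patch}
Let $U\subset\Spec A$ be stable under generalization, and let ideals $\fe_\fp\subset A_\fp$ $(\fp\in U)$ be compatible with localization. Assume that
\[
\Delta(U)=\{\fp\in U\mid \fp A_\fp\in\Ass(A_\fp/\fe_\fp)\}
\]
is finite. Then $\fe=\bigcap_{\fp\in\Delta(U)}(\fe_\fp\cap A)$ satisfies $\fe A_\fq=\fe_\fq$ for all $\fq\in U$.
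\end{lemma}

\begin{proof}
An inclusion of ideals can be checked at the associated primes of the target. For $\fp,\fq\in U$, those of $(\fe_\fp\cap A)A_\fq$ lie in both $\fp$ and $\fq$. Hence
\begin{equation}\label{incl}
\fe_\fq\subset(\fe_\fp\cap A)A_\fq ,
\end{equation}
and so $\fe_\fq\subset\fe A_\fq$. The associated primes of $\fe_\fq$ belong to $\Delta(U)$, which gives the other inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{glue}]
The images of the $\fc_\fp$ modulo $I^n$ satisfy (G1) and (G2) over $A/I^n$. For (G2), note that if $a\in\fc_\fp+(I^n+\fp^N)\wh{A_\fp}$, then $sa-a'\in\fc_\fp+\fp^N\wh{A_\fp}$ for some $s\in A\setminus\fp$ and $a'\in I^n$. Suppose that the theorem holds for nilpotent ideals. We obtain ideals $\fa_n\supset I^n$ with $\fa_n\wh{A_\fp}=\fc_\fp+I^n\wh{A_\fp}$, and hence $\fa_{n+1}+I^n=\fa_n$. Then $\fc=\varprojlim\fa_n/I^n$ satisfies $\fc+I^n=\fa_n$, and is the required ideal by Krull's intersection theorem. So we may assume that $V(I)=\Spec A$.

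Put $\fe_\fm=\fc_\fm\cap A_\fm$. We prove $\fc_\fm=\fe_\fm\wh{A_\fm}$ by induction on $\Ht\fm$. Let $U=\{\fp\mid\fp\subsetneq\fm\}$. By (G1) and faithful flatness, the $\fe_\fp$ $(\fp\in U)$ are compatible with localization. Let $\fp\in\Delta(U)$, and let $\fP$ be a minimal prime of $\fp\wh{A_\fm}$. By (G1), $A\langle\fP\rangle/\fc_\fm A\langle\fP\rangle$ has depth zero, so $\fP\in\Ass(\wh{A_\fm}/\fc_\fm)$. Thus $\Delta(U)$ is finite. Take $\fe$ as in Lemma~\ref{patch}. By (G1), the ideals $\fc_\fm$ and $\fe\wh{A_\fm}$ agree on the punctured spectrum, and the maximal ideal is not associated to the latter. Hence
\[
\fm^N\fe\wh{A_\fm}\subset\fc_\fm\subset\fe\wh{A_\fm}
\]
for some $N$. Since $\fe\wh{A_\fm}/\fm^N\fe\wh{A_\fm}=\fe A_\fm/\fm^N\fe A_\fm$, the ideal $\fc_\fm$ is extended from $A_\fm$.

Now all the $\fe_\fp$ are compatible with localization, and it remains to show that $\Delta=\Delta(\Spec A)$ is finite. Fix $\fp$ and put $\fd=\fe_\fp\cap A$. By the Artin--Rees lemma, $\fd\cap\fp^N\subset\fp\fd$ for some $N$. Apply (G2) to generators of $\fd$. Together with \eqref{incl}, this gives
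\[
\fe_\fm\subset\fd A_\fm\subset\fe_\fm+\fp^NA_\fm
\]
for general $\fm\in V(\fp)$. Then $\fd A_\fm=\fe_\fm+\fp\fd A_\fm$, so $\fd A_\fm=\fe_\fm$ by Nakayama's lemma. Therefore $\Delta$ meets some non-empty open subset of $V(\fp)$ only in points of the finite set $\Ass(A/\fd)$. By Noetherian induction, $\Delta$ is finite.
\end{proof}

\section{Relative dualizing complexes}\label{dualizing}

\begin{definition}
Let $C$ be a Noetherian ring which is normally flat along an ideal $\fn$. We say that $D\in D^b_f(C)$ is \textit{dualizing relative to $\fn$} if $\RHom_C(C/\fn,D)\cong C/\fn$.
\end{definition}

This notion is stable under flat base change. If $C$ is local and $C/\fn$ is Gorenstein, then $D$ is a dualizing complex by adjunction. In that case the next result follows from Lyu's lifting theorem for dualizing complexes \cite{Ly1}. We need it with no condition on $C/\fn$.

\begin{proposition}\label{exist}
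If $C$ is $\fn$-adically complete and normally flat along $\fn$, then it has a dualizing complex relative to $\fn$.
\end{proposition}

\begin{proof}
Put $R=C/\fn$ and $C_n=C/\fn^n$. Let $C'$ be $C$ or some $C_n$, and let $E$ be an $\fn$-power torsion $C'$-module. We first note that
\begin{equation}\label{rigid}
\Ext^1_{C'}(R,E)=0\ \Longrightarrow\ \Ext^i_{C'}(R,E)=0\text{ for all }i\ge1 .
\end{equation}
Indeed, suppose $\Ext^i_{C'}(R,E)=0$ for some $i\ge1$. Normal flatness gives $\Ext^i_{C'}(\fn C'/\fn^sC',E)=0$ for all $s$. Thus $\Ext^{i+1}_{C'}(R,E)$ injects into $\varinjlim_s\Ext^{i+1}_{C'}(C'/\fn^sC',E)=H^{i+1}_\fn(E)=0$.

We construct $C_n$-modules $E_n$, with $R=E_1\subset E_2\subset\cdots$, such that $\Hom(R,E_n)=E_1$ and $\Ext^1_{C_n}(R,E_n)=0$. Given $E_n$, put $J=\fn^n/\fn^{n+1}$ and $M=\Hom(J,E_n)=\Hom_R(J,R)$. The change of rings spectral sequence gives an exact sequence
\[
\Ext^1_{C_{n+1}}(M,E_n)\longrightarrow\Hom(J\otimes M,E_n)\longrightarrow\Ext^2_{C_n}(M,E_n),
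\]
whose first map records the action of $J$ on an extension. The last term vanishes by \eqref{rigid}, as $M$ is $R$-projective. So there is an extension $0\to E_n\to E_{n+1}\to M\to0$ on which $J$ acts through the evaluation map $J\otimes M\to E_n$. Then $(0:_{E_{n+1}}J)=E_n$, and $E_{n+1}\to\Hom(J,E_{n+1})=M$ is surjective. This means that $\Hom(C_n,E_{n+1})=E_n$ and $\Ext^1_{C_{n+1}}(C_n,E_{n+1})=0$. Hence $\Hom(R,E_{n+1})=E_1$ and $\Ext^1_{C_{n+1}}(R,E_{n+1})=\Ext^1_{C_n}(R,E_n)=0$.

Put $E=\bigcup E_n$. A homomorphism $\fn\to E$ has image in some $E_n$, so it factors through $\fn/\fn^{n+1}\to E_{n+1}$ and extends to $C$. By \eqref{rigid}, we get $\RHom_C(R,E)=R$.

Let $D=\RHom_C(\mathrm{R}\Gamma_\fn C,E)$ be the derived $\fn$-adic completion of $E$. It is bounded, and $\RHom_C(R,D)=\RHom_C(R,E)=R$. Write $\fn=(y_1,\dots,y_r)$ and put $D_i=\RHom(K(y_1,\dots,y_i),D)$, where $K$ denotes the Koszul complex. The cohomology modules $H$ of $K(y_1,\dots,y_r)$ are finite $R$-modules, and $\RHom_C(H,D)=\RHom_R(H,R)$. So $D_r$ has finite cohomology. The module $H^*(D_{i-1})$ is derived $\fn$-complete, and its quotient by $y_i$ embeds in $H^*(D_i)$. By the derived Nakayama lemma \cite[Tag 0G1U]{St} and descending induction on $i$, the complex $D_0=D$ has finite cohomology.
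\end{proof}

Fix $1\le k\le\infty$. We call a prime $\fQ$ of a Noetherian ring $T$ \textit{bad} if $T_\fQ$ does not satisfy $(S_k)$. A minimal bad prime satisfies $\depth T_\fQ<\min(k,\Ht\fQ)$. For $D\in D^b_f(T)$, put
\[
\fa_{ij}(D)=\Ann H^i(D)+\Ann H^j(D).
\]

\begin{lemma}\label{minimal}
Let $\fQ$ be a minimal bad prime. Assume that $D_{\fQ'}\neq0$ and $\cmd T_{\fQ'}=\amp D_{\fQ'}$ for all primes $\fQ'\subset\fQ$. Then $\fQ$ is a minimal prime of $\fa_{ij}(D)$, where $i=\inf D_\fQ$ and $j=\sup D_\fQ$.
\end{lemma}

\begin{proof}
Suppose that $\fa_{ij}(D)\subset\fQ'\subsetneq\fQ$. Then $\cmd T_{\fQ'}=j-i=\cmd T_\fQ>0$. As $\Ht\fQ'<\Ht\fQ$, we get $\depth T_{\fQ'}<\depth T_\fQ<k$. So $\fQ'$ is bad, a contradiction.
\end{proof}

\begin{lemma}\label{key}
Let $T$ be a complete local ring, and let $D$ be dualizing relative to a proper ideal $\fn$. Assume that $\bar T=T/\fn$ satisfies $(S_k)$ and that the following holds.
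\begin{itemize}
\item[(H)] If $H^j(D)\ne0$, then $j\le0$, and there are $z_1,\dots,z_{-j}\in\fn$ such that $\Ann H^j(D)+(z_1,\dots,z_{-j})$ contains a power of $\fn$.
\end{itemize}
Then each minimal bad prime of $T$ is a minimal prime of some $\fa_{ij}(D)$.
\end{lemma}

\begin{proof}
Let $\omega$ be a dualizing complex of $T$, and put $F=\RHom(D,\omega)$. Then
\[
F\ot\bar T\cong\RHom(\RHom(\bar T,D),\omega)\cong\RHom(\bar T,\omega)
\]
is a dualizing complex of $\bar T$. Hence the natural map $M\to\RHom(F,F\ot M)$ is an isomorphism for $M=\bar T$. By normal flatness it is one for $M=T/\fn^s$, and by passing to the limit it is one for $M=T$. Duality now gives $\RHom(D,D)\cong\RHom(F,F)\cong T$. In particular $D$ and $F$ have full support, and
\[
D\ot F\cong\RHom(\RHom(D,D),\omega)\cong\omega,\qquad D\cong\RHom(F,\omega).
\]

Let $\fQ$ be a minimal bad prime, and let $\fP$ be a minimal prime of $\fQ+\fn$. Put $j=\sup D_\fQ$. By (H) and Krull's height theorem, $\Ht(\fP/\fQ)\le-j$. By \eqref{depth},
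\[
\depth\bar T_\fP=\depth D_\fP\le\depth D_\fQ-j=\depth T_\fQ<k .
\]
So $\bar T_\fP$ is Cohen--Macaulay, and $F_\fP\ot\bar T$ is concentrated in one degree $e$. By normal flatness, the same holds for each $F_\fP\ot T/\fn^s$, and the transition maps are surjective on cohomology. Hence it holds for the $\fn$-adic completion of $F_\fP$, and thus for $F_\fP$.

Let $\fQ'\subset\fQ$. Then $F_{\fQ'}$ is a module with full support, placed in degree $e$. The two isomorphisms displayed above give $\sup\omega_{\fQ'}=\sup D_{\fQ'}+e$ and $\inf D_{\fQ'}=\inf\omega_{\fQ'}-e$. Hence $\amp D_{\fQ'}=\amp\omega_{\fQ'}=\cmd T_{\fQ'}$, and Lemma~\ref{minimal} applies.
\end{proof}

Let $S$ be a local ring with a dualizing complex $\omega$. By Lemma~\ref{minimal}, it has finitely many minimal bad primes $\fQ$. For each of them,
\[
\ft(S_\fQ)=\fa_{ij}(\omega_\fQ)\qquad(i=\inf\omega_\fQ,\ j=\sup\omega_\fQ)
\]
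is a $\fQ S_\fQ$-primary ideal. We put $\fs(S)=\bigcap_\fQ(\ft(S_\fQ)\cap S)$. This ideal defines the bad locus and commutes with localization. Part (1) of the next result is a case of Grothendieck's localization problem (cf.\ \cite{AF}, \cite{Mu}).

\begin{proposition}\label{flat}
Let $S\to T$ be a flat local map, where $S$ has a dualizing complex and $T$ is complete. Assume that the closed fiber satisfies $(S_k)$.
\begin{enumerate}
\item The bad locus of $T$ is the inverse image of that of $S$. For each $\fQ\in\Spec S$, the ring $T/\fQ T$ has no embedded primes.
\item $\fs(T)=\fs(S)T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\omega$ be a normalized dualizing complex of $S$. Then $\omega\otimes_ST$ is dualizing relative to $\fm_ST$, and (H) holds since $\dim H^j(\omega)\le-j$. By Lemma~\ref{key}, a minimal bad prime $\fQ'$ of $T$ is minimal over an extended ideal, hence over $\fQ T$ with $\fQ=\fQ'\cap S$. So $S_\fQ$ and $T_{\fQ'}$ have the same depth and dimension, and $\fQ$ is bad. The other inclusion is flat descent. For the second assertion, apply the first with $k=1$ to $S/\fQ\to T/\fQ T$.

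(2) By (1), the associated primes of $\fs(S)T$ are exactly the minimal bad primes $\fQ'$ of $T$. So it suffices to show $\ft(S_\fQ)T_{\fQ'}=\ft(T_{\fQ'})$. By local duality, the extension of $\ft$ to the completion is the sum of the annihilators of the lowest and the highest non-zero local cohomology module. Let $S'\to T'$ be the completion of $S_\fQ\to T_{\fQ'}$, with maximal ideals $\fm$ and $\fm'$. Its closed fiber is Artinian, so $H^i_{\fm'}(T')=H\otimes T'$ with $H=H^i_\fm(S')$. Put $\fb_n=\Ann(0:_H\fm^n)$ and $\fb=\bigcap\fb_n=\Ann H$. By Chevalley's lemma, for each $s$ we have $\fb_n\subset\fb+\fm^s$ when $n$ is large. Therefore $\Ann(H\otimes T')=\bigcap\fb_nT'=\fb T'$.
\end{proof}

\section{Ideals attached to cotangent complexes}\label{cotangent}

In this section, complexes are graded homologically and vanish in negative degrees. We write $H_i(A,B,M)=H_i(L_{B/A}\ot M)$, and use the following facts on Noetherian rings \cite{An1}, \cite{Av}.
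\begin{itemize}
\item If $B$ is locally a complete intersection, then $H_i(\Z,B,-)=0$ for $i\ge2$.
\item Let $A\to B$ be flat, with $(B,\kappa)$ local. If the fiber through the closed point is a complete intersection, then $H_i(A,B,\kappa)=0$ for $i\ge2$.
\item If $A\to B$ is surjective, then $L_{B/A}$ is represented by a complex of finite free modules.
\end{itemize}
We also need this special case of the main theorem of \cite{BI}.

\begin{theorem}[Briggs--Iyengar]\label{BI}
Let $S$ be a quotient of a regular local ring $Q$, and let $F$ be a complex of finite free modules representing $L_{S/Q}$. If $\coker(F_{n+1}\to F_n)$ is free for some $n\ge1$, then $S$ is a complete intersection.
\end{theorem}

Let $(F,d)$ be a complex of free modules with $F_2,F_3,F_4$ of finite rank. For $s\in\Z$, let $J^s(F)$ be the ideal of minors of $d_3\oplus d_4$ of size $\rank F_3-s$. Equivalently,
\begin{equation}\label{fitting}
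J^s(F)=\Fitt_{s+\rank F_2}(\coker d_3\oplus\coker d_4).
\end{equation}
This ideal commutes with base change. Adding a summand $0\to T\xrightarrow{1}T\to0$ to a complex over $T$ does not change it.

Let $(T,\kappa)$ be a Noetherian local ring. We call a morphism $X\to Y$ in its derived category \textit{admissible} if $H_i(X\ot\kappa)\to H_i(Y\ot\kappa)$ is a map of finite-dimensional spaces which is injective for $i=2$ and bijective for $i=3,4$.

\begin{lemma}\label{zigzag}
If two complexes of finite free $T$-modules are joined by a zigzag of admissible morphisms, then they have the same ideals $J^s$.
\end{lemma}

\begin{proof}
By Krull's intersection theorem, we may assume that $T$ is Artinian. Then every complex is isomorphic in the derived category to a unique minimal complex of free modules. An admissible morphism of minimal complexes is represented by a chain map which is split injective in degree $2$ and bijective in degrees $3$ and $4$. So it preserves $J^s$.
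\end{proof}

For a complete local ring $S$, choose a surjection $Q\to S$ from a regular local ring, and a complex $F^S$ of finite free modules representing $L_{S/Q}$. Put $\fj^s(S)=J^s(F^S)$. By the facts above and the Jacobi--Zariski sequence, we have the following.
\begin{itemize}
\item[(a)] For any map from $S$ to a local ring $T$, the morphism $L_{S/\Z}\ot T\to F^S\otimes T$ is admissible.
\item[(b)] Let $A\to T$ be flat, with $T$ complete local. If the fiber through the closed point is a complete intersection, then $L_{A/\Z}\ot T\to L_{T/\Z}$ is admissible.
\end{itemize}
By Lemma~\ref{zigzag}, $\fj^s(S)$ is independent of the choices, and
\begin{equation}\label{jflat}
\fj^s(T)=\fj^s(S)T\quad\text{for every map $S\to T$ as in (b).}
\end{equation}

\begin{proposition}\label{generic}
Let $\fp$ be a prime of a Noetherian ring $A$. Assume that $R=A/\fp$ is locally a complete intersection on a non-empty open set. Given $s$ and $N\ge1$, there is an ideal $\fd\subset A$ such that $\fj^s(\wh{A_\fm})+\fp^N\wh{A_\fm}=\fd\wh{A_\fm}$ for general $\fm\in V(\fp)$.
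\end{proposition}

\begin{proof}
We freely invert elements of $A\setminus\fp$. So we may assume that $R$ is locally a complete intersection, and that $H_j(A,R,R)$ is free for $j\le5$. Put $X=L_{A/\Z}\ot A/\fp^N$. For an $R$-module $M$ and $i=2,3,4$, we then have
\begin{equation}\label{basechange}
H_i(X\ot M)=H_{i+1}(A,R,M)=H_{i+1}(A,R,R)\otimes_RM=H_i(X\ot R)\otimes_RM ,
\end{equation}
and $H_i(X\ot R)$ is finite free.

Let $G$ be the minimal free complex representing $X_\fp$ over the Artinian ring $A_\fp/\fp^NA_\fp$. Choose a subcomplex $F\subset G$ with $F_i=0$ for $i>4$, with $F_i=G_i$ for $i=2,3,4$, and with $F_1,F_0$ spanned by finitely many basis elements. As $F$ is perfect, we may assume that $F$ and the morphism $F\to X$ are defined over $A/\fp^N$, and that $F\otimes R$ has zero differential. For $i=2,3,4$, the map $F_i\otimes R\to H_i(X\ot R)$ is bijective at $\fp$, so we may assume that it is bijective.

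Let $\fm\in V(\fp)$ and $T=\wh{A_\fm}/\fp^N\wh{A_\fm}$. By \eqref{basechange}, (b) and (a), the morphisms
\[
F\otimes T\longrightarrow X\ot T\longrightarrow L_{\wh{A_\fm}/\Z}\ot T\longrightarrow F^{\wh{A_\fm}}\otimes T
\]
are admissible. By Lemma~\ref{zigzag}, we can take for $\fd$ the inverse image of $J^s(F)$ in $A$.
\end{proof}

\section{Lifting problem for $\bP$-quasi-excellent rings}\label{mainproof}

We now prove the implication (3)$\Rightarrow$(1) of Main Theorem~\ref{MT1}.

\begin{theorem}\label{lifting}
Let $\bP$ be a standard property which either involves none of the conditions $(R_k)$ or implies normality. Let $A$ be an $I$-adically complete Noetherian ring. If $A/I$ is $\bP$-quasi-excellent, then so is $A$.
\end{theorem}

\begin{proof}
\noindent{\bf Step 1.} We make some reductions.

\smallskip
\noindent{\bf (1-1)} For $\bP=$ regular, this is Gabber's theorem \cite[Main Theorem 1]{KS}. By (F2), it remains to treat four cases: $(S_k)$ with $1\le k\le\infty$; Gorenstein; complete intersection; and ``normal and $(R_k)$'' with $1\le k<\infty$.

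\smallskip
\noindent{\bf (1-2)} Every finite $A$-algebra satisfies the hypotheses of the theorem. We shall prove the following assertion when $A$ is a domain.
\begin{itemize}
\item[($*$)] There is $0\ne b\in A$ such that $\wh{A_\fm}[1/b]$ is $\bP$ for all maximal ideals $\fm$.
\end{itemize}
This is enough. Indeed, let $B$ be a domain finite over $A$. By ($*$) for $B$ and flat descent, $B[1/b]$ is $\bP$, so (F2) applies. Every finite extension $L$ of a residue field of $A$ is $Q(B)$ for some such $B$. Then $\wh{A_\fm}\otimes_AL=\prod_\fn\wh{B_\fn}\otimes_BL$ is $\bP$, where $\fn$ runs over the primes above the maximal ideal $\fm$. So $A$ is a $\bP$-ring by (F1).

From now on $A$ is a domain. All its maximal ideals lie in $V(I)$.

\smallskip
\noindent{\bf (1-3)} Fix $\fp\in V(I)$. By hypothesis and generic freeness, there is $f\notin\fp$ such that $R=(A/\fp)[1/f]$ is $\bP$ and $A[1/f]$ is normally flat along $\fp$. Let $C$ be the $\fp$-adic completion of $A[1/f]$. By Proposition~\ref{exist}, it has a dualizing complex $D$ relative to $\fp C$. For $\fm\in\Spec R$, the ring $\wh{A_\fm}$ is the completion of $C_{\fm C}$, and $\wh{A_\fm}/\fp\wh{A_\fm}=\wh{R_\fm}$ is $\bP$ by (F1). Since $C/\fp^NC=(A/\fp^N)[1/f]$, condition (G2) at $\fp$ follows from
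\begin{itemize}
\item[(G2$'$)] there is an ideal $\fd\subset C$ such that $\fd\wh{A_\fp}=\fc_\fp$, and $\fd\wh{A_\fm}\subset\fc_\fm$ for general $\fm\in V(\fp)$.
\end{itemize}

\medskip
\noindent{\bf Step 2.} Let $\bP$ be $(S_k)$, and put $\fc_\fm=\fs(\wh{A_\fm})$. Proposition~\ref{flat} gives (G1). We verify (G2$'$).

The localization $D_\fp$ is a normalized dualizing complex of $C_\fp=C_{\fp C}$. Put $\fd=\fs(C_\fp)\cap C$. Then $\fd\wh{A_\fp}=\fc_\fp$ by Proposition~\ref{flat}. If $H^j(D)_\fp=0$, then $H^j(D)$ vanishes at general $\fm$. Otherwise $\dim H^j(D)_\fp\le-j$. In that case, there are $-j$ elements of $\fp$ which, together with $\Ann H^j(D)$, generate an ideal containing a power of $\fp$ in $C_\fp$. The same inclusion holds at general $\fm$. So for general $\fm$, Lemma~\ref{key} applies to $T=\wh{A_\fm}$, $\fn=\fp T$ and $D\otimes_CT$.

The ideals $\fa_{ij}(D)$ have finitely many minimal primes in all. For general $\fm$, those contained in $\fm C$ are contained in $\fp C$. Let $\fQ$ be a minimal bad prime of $T$, and put $\fq=\fQ\cap C$. By Lemma~\ref{key} and going-down, $\fq$ is one of these primes, and $\fQ$ is minimal over $\fq T$. Hence $C_\fq$ is a localization of $C_\fp$, and $C_\fq\to\wh{T_\fQ}$ has Artinian closed fiber. Proposition~\ref{flat} gives
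\[
\fd\wh{T_\fQ}=\fs(C_\fq)\wh{T_\fQ}=\fs(\wh{T_\fQ})=\fc_\fm\wh{T_\fQ}.
\]
These $\fQ$ are all the associated primes of $\fc_\fm$. So $\fd T\subset\fc_\fm$, which proves (G2$'$).

Theorem~\ref{glue} yields an ideal $\fc\subset A$. It is non-zero, since the minimal primes of $\wh{A_\fm}$ are not bad. Any $0\ne b\in\fc$ satisfies ($*$).

\medskip
\noindent{\bf Step 3.} Let $\bP$ be Gorenstein or complete intersection. For $s\in\Z$, we define a family $(\fc^s_\fm)$ satisfying (G1) and (G2).

In the Gorenstein case, put $\fc^s_\fm=\Fitt_s(H^*(\omega))$, where $\omega$ is a dualizing complex of $\wh{A_\fm}$. Both maps in \eqref{roof} carry dualizing complexes to dualizing complexes, so (G1) holds. Since $\wh{R_\fm}$ is Gorenstein, $D\otimes_C\wh{A_\fm}$ is dualizing for all $\fm\in\Spec R$. So (G2$'$) holds with $\fd=\Fitt_s(H^*(D))$.

In the complete intersection case, put $\fc^s_\fm=\fj^s(\wh{A_\fm})$. Then (G1) is \eqref{jflat}, and (G2) follows from Proposition~\ref{generic}.

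In both cases, Theorem~\ref{glue} yields ideals $\fc^s\subset A$. As $A\to\wh{A_\fm}$ is injective, $\fc^s$ is zero for $s\ll0$ and non-zero for $s\gg0$. Choose $s$ with $\fc^{s-1}=0$ and $\fc^s\ne0$, and take $0\ne b\in\fc^s$. A finite module with two consecutive Fitting ideals $(0)$ and $(1)$ is projective. In the Gorenstein case, $H^*(\omega)[1/b]$ is therefore projective. So each local ring of $\wh{A_\fm}[1/b]$ is a direct summand of a shift of its dualizing complex, and is Gorenstein. In the complete intersection case, $(\coker d_3)[1/b]$ is projective by \eqref{fitting}, and Theorem~\ref{BI} applies. This proves ($*$).

\medskip
\noindent{\bf Step 4.} Let $\bP$ be ``normal and $(R_k)$'' with $1\le k<\infty$.

\smallskip
\noindent{\bf (4-1)} The ring $A/I$ is Nagata by \cite[(7.7.2)]{EGA}. Nishimura and Nishimura \cite[Theorem A]{NN} proved that being a Nagata ring with geometrically normal formal fibers lifts from $A/I$ to $A$. The normalization of $A$ is thus finite, and equals $A$ after inverting an element. So to prove ($*$) we may assume that $A$ is normal. Then all the rings in \eqref{roof} are normal domains.

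For a quasi-excellent ring $S$, let $\fr(S)$ be the radical ideal defining the non-$(R_k)$ locus. Its associated primes have height at most $k$, and it commutes with regular homomorphisms. Put $\fc_\fm=\fr(\wh{A_\fm})$. It suffices to verify (G1) and (G2). Indeed, the resulting ideal $\fc\subset A$ is non-zero because $\wh{A_\fm}$ is a domain, and any $0\ne b\in\fc$ satisfies ($*$).

We shall use Andr\'e's theorem \cite{An2}: a flat local map from a quasi-excellent local ring is regular if its closed fiber is geometrically regular.

\smallskip
\noindent{\bf (4-2)} For (G1), put $S=\wh{A_\fp}$ and $T=A\langle\fP\rangle$. The map $\wh{A_\fm}\to T$ is regular, so we must show $\fr(S)T=\fr(T)$. By Proposition~\ref{flat}(1), the associated primes of $\fr(S)T$ have height at most $k$. So it suffices to show that $S\to T_\fQ$ is regular whenever $\Ht\fQ\le k$. Let $\fQ_1$ be a minimal prime of $\fQ+\fp T$. Since $T$ is a catenary domain, $\Ht\fQ_1\le k+\dim S$. The closed fiber of $S\to T_{\fQ_1}$ thus has dimension at most $k$, and is geometrically regular. Now apply Andr\'e's theorem.

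\smallskip
\noindent{\bf (4-3)} Fix $\fp\in V(I)$ and put $Z_\fm=\wh{A_\fm}/\fc_\fm$. For general $\fm\in V(\fp)$, the ring $\wh{R_\fm}$ is a normal domain, so $\fP_0=\fp\wh{A_\fm}$ is prime.

\begin{claim}\label{nflat}
For general $\fm\in V(\fp)$, the ring $\gr_\fp Z_\fm$ is flat over $\wh{R_\fm}$.
\end{claim}

The claim implies that $Z_\fm/\fp^NZ_\fm$ embeds in its localization at $\fP_0$. By (G1), this localization is $A\langle\fP_0\rangle/(\fc_\fp,\fp^N)A\langle\fP_0\rangle$. So (G2) follows from the claim.

We first prove the claim for general $\fm$ in $\Sigma=\{\fm\in V(\fp)\mid\Ht(\fm/\fp)\le k\}$. Let $A'$ be the localization of $A[X]$ at the complement of $\bigcup_{\fm\in\Sigma}\fm[X]$. Every ideal of $A[X]$ contains a polynomial whose coefficients include those of a given finite set of generators. Hence each maximal ideal of $A'$ has the form $\fm A'$ with $\fm\in\Sigma$. So $R'=A'/\fp A'$ has dimension at most $k$, and is essentially of finite type over $A/I$. Its formal fibers and its finite algebras also have dimension at most $k$, where $(R_k)$ means regular. Thus $R'$ is quasi-excellent. By Gabber's theorem, so is the $\fp$-adic completion $C'$ of $A'$.

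For $\fm\in\Sigma$, let $S'$ be the completion of $A'_{\fm A'}$. Both $C'\to S'$ and $\wh{A_\fm}\to S'$ are regular, the latter by Andr\'e's theorem. So $\fr(C')S'=\fc_\fm S'$. By generic freeness, $\gr_\fp(C'/\fr(C'))$ is flat over $R'$ after inverting some $g\in A[X]\setminus\fp[X]$. By faithfully flat descent, the claim holds for all $\fm\in\Sigma$ with $g\notin\fm[X]$.

\smallskip
\noindent{\bf (4-4)} Put $h=\Ht\fp$, and let $G$ be the image of $\gr_\fp A\to\gr_\fp Z_\fp$. Choose a non-empty open set $U\subset\Spec R$ such that, for all $\fm\in U$:
\begin{itemize}
\item $g\notin\fm[X]$;
\item $G_\fm$ is flat over $R_\fm$;
\item $\fp A_\fm$ is the radical of an ideal generated by $h$ elements.
\end{itemize}
Let $\fm\in U$ and $Z=Z_\fm$. By (G1) at $\fP_0$, the quotients $\gr_\fp Z$ and $G\otimes\wh{R_\fm}$ of $\gr_\fp\wh{A_\fm}$ agree over $Q(\wh{R_\fm})$. So each $\fp^nZ/\fp^{n+1}Z$ is free modulo its $\wh{R_\fm}$-torsion.

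We show by induction on $\Ht(\fm/\fp)$ that this torsion vanishes. By (4-3), we may assume $\Ht(\fm/\fp)>k$. By (G1) and induction, the torsion has finite length for each $n$. Since $\depth\wh{R_\fm}\ge2$, we get $H^1_\fm(\fp^nZ/\fp^{n+1}Z)=0$. So the modules $H_n=H^0_\fm(Z/\fp^nZ)$ form a surjective system, and the ideal $H=\varprojlim H_n$ of $Z$ maps onto each $H_n$.

Let $\fQ$ be an associated prime of $\fc_\fm$, and let $\fP$ be a minimal prime of $\fQ+\fP_0$. Then $\Ht\fP\le k+h<\Ht\fm$, so $\fP$ is not maximal. Hence $HZ_\fP\subset\bigcap_n\fp^nZ_\fP=0$. As $H$ vanishes at every associated prime of $Z$, it is zero. Thus all $H_n$ are zero, and the torsion vanishes. This proves Claim~\ref{nflat} and the theorem.
\end{proof}

\section{Counterexamples}\label{examples}

Fix a prime number $p$. The first two examples rest on the following lemma, which is in the spirit of \cite[Example 5.3]{Ni}.

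\begin{lemma}\label{series}
Let $R$ be a countable Noetherian domain of characteristic $p$, and put $K=Q(R)$. If $R'=\{z\in K\mid z^p\in R\}$ is not finite over $R$, then $R[[x]]$ is not an $(R_0)$-ring.
\end{lemma}

\begin{proof}
Enumerate the non-zero elements $b_0,b_1,\dots$ of $R$, and choose $g_i\in R'$ with $b_i^{i+1}g_i\notin R$. Put $g=\sum g_ix^i\in K[[x]]$, so that $g^p\in R[[x]]$. Suppose that $vg\in R[[x]]$ for some $0\ne v\in R[[x]]$. Dividing by a power of $x$, we may assume $b=v(0)\ne0$. Induction on $i$ gives $b^{i+1}g_i\in R$ for all $i$, which is false when $b=b_i$. So $K((x))$ is not separable over $Q(R[[x]])$. But $K((x))$ is the generic formal fiber of $R[[x]]_{(x)}$.
\end{proof}

\begin{example}\label{global}
Let $0\le k<\infty$ and $R_0=\F_p+(t_0,\dots,t_k)^2\subset\F_p[t_0,\dots,t_k]$. This is a geometrically integral algebra of dimension $k+1$, smooth away from the origin. For $k=0$ it is a complete intersection. Form the tensor product of countably many copies of $R_0$, and let $\fm_i$ be the prime given by the origin of the $i$-th copy. Let $R$ be the localization at the complement of $\bigcup\fm_i$. By Hochster \cite{Ho}, $R$ is a Noetherian domain with maximal ideals $\fm_iR$. Each non-zero element lies in finitely many of them, and each $R_{\fm_i}$ is a local ring at the origin of $R_0\otimes L_i$ for a field $L_i$. In particular, $R$ is a $G$-ring.

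Let $\bP_k$ be ``$(R_k)$ and $(S_1)$'' if $k\ge1$, and ``$(R_0)$ and complete intersection'' if $k=0$. Then $R$ is $\bP_k$. We check that it is $\bP_k$-quasi-excellent, using (F2). Let $B$ be a domain finite over $R$. If $R\to B$ is not injective, then $B$ is a semi-local $G$-ring, hence quasi-excellent. Otherwise, let $R_{\le n}$ be the tensor product of the first $n$ factors, and let $R_{>n}\subset R$ be the copy of $R$ built from the others. For large $n$, there is a domain $B_0$ finite over $R_{\le n}$ with $B_0\otimes_{R_{\le n}}Q(R)\cong Q(B)$. Choose $0\ne c\in R_{\le n}$ such that $B_0[1/c]$ is smooth over $\F_p$. After inverting a non-zero element, $B$ is a localization of $B_0[1/c]\otimes_{\F_p}R_{>n}$, and this ring is $\bP_k$.

The variable $t_0$ of the $i$-th copy lies in $R'$ but not in $R_{\fm_i}$. So no non-zero element multiplies $R'$ into $R$. By Lemma~\ref{series}, $R[[x]]$ is not an $(R_0)$-ring.
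\end{example}

\begin{proof}[Proof of Main Theorem~\ref{MT1}]
Theorem~\ref{lifting} is (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear. If (3) fails, then $\bP$ implies $(R_0)$ and is implied by some $\bP_k$. For the ring $R$ of Example~\ref{global}, $R[x]$ is $\bP$-quasi-excellent, while its completion $R[[x]]$ is not.
\end{proof}

The next two examples prove Main Theorem~\ref{MT3}. Both are kernels of derivations, a construction due to Ferrand and Raynaud \cite{FR}.

\begin{example}\label{local}
Let $L=\F_p(a_1,a_2,\dots)$, and let $S$ be the localization of $L[t,y_0,\dots,y_k]$ at the origin. Embed $S$ in $L[[t]]$ by sending the $y_j$ to elements of $tL[[t]]$ which are algebraically independent over $L(t)$. Then $E=L((t))/L[[t]]$ is a countable $S$-module. Let $\partial:S\to E$ be a derivation such that $\partial t=\partial y_j=0$ and the $\partial a_i$ run through $E$. Put $R=\ker\partial$. It contains $S^p$, so it is local. Also $S/R\cong E$ and $R[1/t]=S[1/t]$.

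Each $0\ne c\in R$ acts surjectively on $E$. The snake lemma gives an exact sequence
\begin{equation}\label{snake}
0\longrightarrow(0:_Ec)\longrightarrow R/cR\longrightarrow S/cS\longrightarrow0 .
\end{equation}
In particular $R$ has residue field $L$, so $(0:_Ec)$ has finite length over $R$. Thus every $R/cR$ is Noetherian, and so is $R$. The kernel in \eqref{snake} is $(cS\cap R)/cR$, and its elements have $p$-th power zero. Hence $R/\fq$ is a quotient of $S$, and is excellent, for each prime $\fq\ne0$. Since $R[1/t]$ is excellent too, the openness condition (F2) holds.

Completing \eqref{snake} for $c=t^n$, we see that $\wh R\to\wh S$ is surjective with nilpotent kernel $N$, and that $N/tN$ has finite length. So $\dim N\le1$, while $\wh S$ is a domain of dimension $k+2$. Thus $\wh R\to\wh S$ is an isomorphism at all primes of height at most $k$. As $S$ is excellent, the generic formal fiber of $R$ is geometrically $(R_k)$. Therefore $R$ is $(R_k)$-quasi-excellent.

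Since $tE=E\ne0$, the ring $S\subset R'$ is not finite over $R$. By Lemma~\ref{series} and (F1), the local ring $R[[x]]$ has a formal fiber which is not geometrically $(R_0)$.
\end{example}

\begin{example}\label{chain}
We pinch a regular ring along a formal surface whose special fiber is an infinite chain of lines.

\smallskip
\noindent\textit{The ambient ring.} Let $L=\F_p(u_i,v_i,w_i\mid i\in\Z)$. Let $\fm_i\subset L[u,v,w]$ be the ideal of the point $P_i=(u_i,v_i,w_i)$, and let $S$ be the localization at the complement of $\bigcup\fm_i$. Let $L_n$ be the subfield generated by the variables with $|i|\le n$. A non-zero polynomial over $L_n$ does not vanish at $P_i$ for $|i|>n$. Take an ideal contained in no $\fm_i$, with generators defined over $L_n$. A general $L_n$-linear combination of them then vanishes at no $P_i$. Hence the maximal ideals of $S$ are the $\fm_iS$, and each non-zero element lies in finitely many of them.

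\smallskip
\noindent\textit{The surface.} In the field $L(s,x)$, put
\[
\alpha_i=s/x^i,\qquad \beta_i=x^{i+1}/s,\qquad \epsilon_i=\frac{s}{s+x^{i+1}}-\frac{s}{s+x^i},
\]
\[
O_i=L[\alpha_i,\beta_i]_{(\alpha_i,\beta_i)},\qquad V_i=L(\alpha_i)[x]_{(x)} .
\]
Then $x=\alpha_i\beta_i$, and $V_i=(O_i)_{(\beta_i)}=(O_{i-1})_{(\alpha_{i-1})}$. We have $\epsilon_j\in x^{|i-j|-1}O_i$ for $j\ne i$. In $O_i/xO_i$, we have
\begin{equation}\label{eps}
\epsilon_{i-1}=\frac{\alpha_i}{1+\alpha_i},\qquad\epsilon_{i+1}=\frac{\beta_i}{1+\beta_i},\qquad\epsilon_i=1-\epsilon_{i-1}-\epsilon_{i+1}.
\end{equation}
Let $(\ )^*$ denote $x$-adic completion. The rule $(u,v,w)\mapsto\sum_j\epsilon_jP_j$ defines $L[[x]]$-algebra maps $\sigma_i:S[[x]]\to O_i^*$. The maps $\sigma_{i-1}$ and $\sigma_i$ agree in $V_i^*$. By \eqref{eps}, $S_{\fm_i}\to O_i/xO_i$ is surjective, and $V_i/xV_i$ is killed by the ideal of the line $P_{i-1}P_i$.

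\smallskip
\noindent\textit{The derivation.} Consider the $S[[x]]$-modules
\[
E_n=\Big\{(f_i)\in\bigoplus_iO_i/x^nO_i\ \Big|\ f_{i-1}=f_i\text{ in }V_i/x^nV_i\text{ for all }i\Big\}.
\]
Each $\epsilon_j$ gives an element of $E_n$. Define derivations
\[
\partial:S[x]/(x^n)\longrightarrow E_n,\qquad \partial f=\sum_j(\partial f/\partial w_j)\,\epsilon_j ,
\]
where $\partial/\partial w_j$ acts on the coefficients in $L$. The sum is finite. Put $B_n=\ker\partial$ and $B=\varprojlim B_n\subset S[[x]]$. As $B_n$ contains all $p$-th powers, it has the same spectrum as $S$. We write $\fm_i$ also for the corresponding maximal ideals.

The module $E_1$ embeds in $\bigoplus V_j/xV_j$, and $P_i$ lies on the line $P_{j-1}P_j$ only for $j=i,i+1$. So $(E_1)_{\fm_i}\to O_i/xO_i$ is injective. The plane through $P_{i-1},P_i,P_{i+1}$ has equation $\ell=w-\sum_{|j-i|\le1}\lambda_jw_j$, where the $\lambda_j(u,v)$ are the barycentric coordinates for the three points $(u_j,v_j)$. In $O_i/xO_i$ we have $\sigma_i(\ell)=0$, while $\partial\ell=-\sum_{|j-i|\le1}\epsilon_j^2$ is a unit. Hence $\partial$ maps $\ell S_{\fm_i}$ onto $O_i/xO_i$.

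It follows that $(E_1)_{\fm_i}=O_i/xO_i$, that $\partial:S\to E_1$ is surjective, and that $S_{\fm_i}=(B_1)_{\fm_i}+\ell S_{\fm_i}$. The last equality shows that $S_{\fm_i}/(B_1)_{\fm_i}\cong O_i/xO_i$ is cyclic over $(B_1)_{\fm_i}$. So $(B_1)_{\fm_i}$ has the quasi-excellent finite extension $S_{\fm_i}$. It is therefore Noetherian by the Eakin--Nagata theorem, and quasi-excellent by \cite[Theorem 3.1]{Gr}. Each non-zero element of $B_1$ lies in finitely many maximal ideals, so $B_1$ is Noetherian. Thus $B_1$ is a $G$-ring.

The sequence $0\to E_1\xrightarrow{x^n}E_{n+1}\to E_n$ is exact. By induction, $\partial$ is surjective for all $n$, we have $(E_n)_{\fm_i}=O_i/x^nO_i$, and $0\to B_1\xrightarrow{x^n}B_{n+1}\to B_n\to0$ is exact. Hence $B/x^nB=B_n$. So $B$ is an $x$-adically complete Noetherian domain, and $B/xB$ is a $G$-ring.

\smallskip
\noindent\textit{The formal fiber.} Let $\wh B$ be the completion of $B_{\fm_0}$. Localize and complete the sequences $0\to B_n\to S[x]/(x^n)\to E_n\to0$, and pass to the limit. We obtain an exact sequence of finite $\wh B$-modules
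\[
0\longrightarrow\wh B\longrightarrow\wh{S_{\fm_0}}[[x]]\longrightarrow\wh{O_0}\longrightarrow0 .
\]
The middle term is a regular local ring of dimension $4$, and $\wh{O_0}$ has dimension $2$. So $\fQ=\ker(\sigma_0:\wh B\to\wh{O_0})$ has height $2$, and $\depth\wh B_\fQ=1$.

Suppose that $0\ne f\in\fQ\cap B$. The maps $O_i^*\to V_i^*$ and $O_i^*\to V_{i+1}^*$ are injective, since their targets are completed localizations of the domain $O_i^*$. So $\sigma_0(f)=0$ implies $\sigma_i(f)=0$ for all $i$. Then the lowest non-zero coefficient of $f\in S[[x]]$ lies in every $\fm_i$, which is impossible. Thus $\wh B_\fQ$ is a local ring of the generic formal fiber of $B_{\fm_0}$, and it does not satisfy $(S_2)$.
\end{example}

\appendix
\section{Quotients of Cohen--Macaulay rings and a table of results}\label{app}

A \textit{codimension function} on $\Spec A$ is an integer-valued function $\delta$ such that $\delta(\fp)-\delta(\fq)=\Ht(\fp/\fq)$ whenever $\fq\subset\fp$. By Kawasaki \cite[Theorem 1.3]{Ka}, a Noetherian ring is a quotient of a Cohen--Macaulay ring if and only if it is $(S_\infty)$-quasi-excellent, universally catenary, and has a codimension function. The following deduction parallels the semi-local one in \cite{Ly2} and \cite[\S 8]{Ly1}.

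\begin{proof}[Proof of Main Theorem~\ref{MT2}]
By Theorem~\ref{lifting}, $A$ is $(S_\infty)$-quasi-excellent. Let $\delta$ be a codimension function on $V(I)$, and let $\fq\in\Spec A$. An $(S_2)$-quasi-excellent domain is contained in an $(S_2)$ domain finite over it (\cite[\S 2]{Ce}, \cite[Theorem 1.2]{Ly2}). Let $B\supset A/\fq$ be such an extension. The completed local rings of $B$ are catenary and $(S_2)$, hence equidimensional. So $B$ is catenary by \cite[Theorem 31.6]{Ma}, and $\Ht$ is a codimension function on $\Spec B$.

Since $A/I$ is universally catenary, $\fn\mapsto\delta(\fn\cap A)$ is a codimension function on $V(IB)$. This space is connected, as $B$ is an $I$-adically complete domain. So $\delta(\fn\cap A)-\Ht\fn$ is a constant $e(\fq)$ on $V(IB)$. For a maximal ideal $\fm\supset\fq$ of $A$, the completion of $(A/\fq)_\fm$ has the finite extension $\prod_{\fn\mid\fm}\wh{B_\fn}$. Hence it is equidimensional of dimension $\delta(\fm)-e(\fq)$. Therefore $A$ is universally catenary by \cite[Theorem 31.6]{Ma}, and $e$ is a codimension function on $\Spec A$. Kawasaki's theorem finishes the proof.
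\end{proof}

The table records which conditions lift from $A/I$ to an $I$-adically complete ring $A$. A star marks an entry which is new here, for at least some values of $k$.
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
$\bP$ & semi-local $\bP$-ring & $\bP$-ring & $\bP$-quasi-excellent\\ \hline\hline
$(S_1)$ & $\bigcirc$ & $\bigcirc^*$ & $\bigcirc^*$\\ \hline
$(S_k)$, $2\le k\le\infty$ & $\bigcirc$ & $\times^*$ & $\bigcirc^*$\\ \hline
Gorenstein & $\bigcirc$ & $\times^*$ & $\bigcirc^*$\\ \hline
complete intersection & $\bigcirc$ & $\times^*$ & $\bigcirc^*$\\ \hline
$(R_k)$, $k<\infty$ & $\times^*$ & $\times$ & $\times^*$\\ \hline
normal and $(R_k)$, $k<\infty$ & $\bigcirc$ & $\times$ & $\bigcirc^*$\\ \hline
regular & $\bigcirc$ & $\times$ & $\bigcirc$\\ \hline
\end{tabular}
\end{center}
A semi-local $\bP$-ring is $\bP$-quasi-excellent, so each circle in the first column also follows from the last column.

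\end{document}
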